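\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tail}{\overline{\Phi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The American put with dividends above the interest rate: loss and recovery of convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exercise boundary of the American put in the Black--Scholes model when the dividend yield $q$ exceeds the interest rate $r$. The boundary is known not to be convex for $q$ slightly above $r$, and numerical experiments have suggested that convexity returns for larger $q$. We prove that it does, and we locate the transition for all values of the parameters. With $j=2(q-r)/\sigma^2$ and $\Theta=j^2(1+j)^{-1}\log(q/r)$, the boundary is (i) not convex if $\Theta$ is below an absolute constant, and (ii) log-convex if $\Theta$ is above another one. Our second main theorem gives the exact critical value of $\Theta$ in the limit $j\downarrow0$. The proofs combine a reformulation of the boundary through hitting times with a count of sign changes along backward curves, two devices taken from the theory of the supercooled Stefan problem.
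\end{abstract}

\maketitle

\section{Introduction}

The valuation of American options was cast as a free boundary problem by \textsc{McKean} in 1965, see \cite{McK}. About a decade later, \textsc{van Moerbeke} \cite{Moe} developed the link between such optimal stopping problems and the Stefan problem, which is solved by the time derivative of the value function. For the put in the Black--Scholes model, the basic properties of the exercise boundary are by now textbook material (see \cite{Jac}, \cite[section 2.7]{KS}, \cite{Det}). Its behavior is also well understood near expiry (see \cite{EKK}, \cite{LV}) and far from expiry (see \cite{CCC1}). No closed formula for the boundary is available, and so its global shape has to be found by qualitative arguments. In the absence of dividends, \textsc{Ekstr\"om} \cite{Eks} and \textsc{Chen}, \textsc{Chadam}, \textsc{Jiang} and \textsc{Zheng} \cite{CCJZ} proved that it is convex, building on the work of \textsc{Friedman} and \textsc{Jensen} \cite{FJ} on the Stefan problem. The preprint \cite{Liu} extends this approach to dividend yields $q\le r-\sigma^2/2$.

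\medskip

The picture changes when the dividend yield $q$ \textit{exceeds} the interest rate $r$. \textsc{Chen}, \textsc{Cheng} and \textsc{Chadam} \cite{CCC2} proved that convexity fails if $q$ is slightly larger than $r$. On the other hand, the computations in \textsc{Cheng}'s thesis \cite{Che} indicate that convexity is \textit{restored} once $q$ is sufficiently large, and the same phenomenon was observed again in \cite{Yeh}. To our knowledge, this has remained a numerical observation: global convexity has not been proved for any choice of parameters with $q>r$, and no criterion separating the two behaviors has been established. The present paper supplies both. We do not treat the case $q\le r$.

\medskip

Throughout, we fix a strike $K>0$, a volatility $\sigma>0$ and rates $q>r>0$. For $\mathrm{d}S_u=(r-q)S_u\dd u+\sigma S_u\dd W_u$, the price of the put with time to maturity $T$ and its exercise boundary are
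\begin{equation}\label{eq:put}
V(T,S_0)=\sup_{\varrho\le T}\EE\big[e^{-r\varrho}(K-S_\varrho)^+\big],\qquad b(T)=\sup\{S:\,V(T,S)=K-S\},
\end{equation}
where $\varrho$ runs through stopping times. We work with the dimensionless quantities
\begin{equation}\label{eq:param}
k=\frac{2r}{\sigma^2},\quad h=\frac{2q}{\sigma^2},\quad j=h-k,\quad a=\log\frac{q}{r},\quad Z=ja,\quad \Theta=\frac{j^2a}{1+j},
\end{equation}
and with the logarithmic boundary $s(t)=\log(b(2t/\sigma^2)/K)$, which starts from $s(0)=-a$.

\medskip

Our method comes from the analysis of the supercooled Stefan problem by \textsc{Delarue}, \textsc{Nadtochiy} and \textsc{Shkolnikov} \cite{DNS}. There, the position of the front is identified with the mass of the Brownian particles that it has absorbed. Its global behavior is then controlled by tracing sign changes backward in time along curves that cannot cross, see \cite[lemma 4.1]{DNS}. The first of these ideas has an exact counterpart for the put. For explicit constants $\mu,\beta>0$, we show that
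\begin{equation}\label{eq:MV}
\begin{split}
&\int_{s(t)}^{-a}e^{-\mu x}(k-he^x)\dd x=\int\PP_z(\tau\le t)\,\pi(\mathrm{d}z),\quad t\ge0,\\
&Y_u=z-\beta u+\sqrt2\,W_u,\qquad \tau=\inf\{u\ge0:\,Y_u\le s(u)\},
\end{split}
\end{equation}
where $\pi$ consists of a density on $(-a,0)$ and a unit atom at $0$. The density comes from the dividends, and the atom comes from the kink of the payoff. Convexity is lost when the atom reaches the boundary as a distinct pulse. It survives when diffusion has blended the atom into the density before it arrives. The second idea turns the latter statement into a proof.

\medskip

The first main theorem shows that the single number $\Theta$ decides between the two scenarios, uniformly over all parameters.

\begin{theorem}\label{thm1}
There exist absolute constants $0<\underline\Theta<\overline\Theta<\infty$ such that, for all $K,\sigma>0$ and $q>r>0$:
\begin{enumerate}[(i)]
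\item If $\Theta\le\underline\Theta$, then $b$ is not convex on $(0,\infty)$, and hence neither is $\log b$.\smallskip
\item If $\Theta\ge\overline\Theta$, then $\log b$ is convex and $b$ is strictly convex on $(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For fixed $r$ and $\sigma$, the number $\Theta$ increases from $0$ to $\infty$ as $q$ runs through $(r,\infty)$. Thus, item (i) contains the non-convexity theorem of \cite{CCC2}, and item (ii) proves the recovery of convexity observed in \cite{Che}, \cite{Yeh}. Item (ii) also gives convexity for all small $\sigma$ when $q>r$ are fixed, and for all small $r$ when $q$ and $\sigma$ are fixed. If $r\ge\sigma^2$, then the window of non-convexity has width of order $\sigma\sqrt r$: for an absolute constant $C$, convexity fails when $0<q-r\le\sigma\sqrt r/C$ and holds when $q-r\ge C\sigma\sqrt r$. By the put-call symmetry of \cite{MS}, the same dichotomy, with $r$ and $q$ interchanged, governs the log-concavity of the exercise boundary of the American call for $r>q>0$.
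\end{remark}

When $j$ is small, the gap between the two constants closes. Write $\tail$ for the standard Gaussian tail function and set
\begin{equation}\label{eq:ftheta}
f_\theta(x)=e^{\theta-x}\,\tail\Big(\frac{x-2\theta}{\sqrt{2\theta}}\Big),\qquad \Theta_*=\inf\{\theta>0:\,f_\theta\text{ is convex on }\RR\}.
\end{equation}
We check in Lemma \ref{le:H} that $\Theta_*\in(0,1/2]$. Numerically, $\Theta_*\approx0.0586$.

\begin{theorem}\label{thm2}
For every $\epsilon>0$ there exists a $j_0>0$ such that the following holds whenever $j\le j_0$. If $\Theta\le\Theta_*-\epsilon$, then $b$ is not convex. If $\Theta\ge\Theta_*+\epsilon$, then $\log b$ is convex.
\end{theorem}

\begin{remark}
As $r/\sigma^2\downarrow0$, Theorem \ref{thm2} and Proposition \ref{prop:convex} below show that convexity is recovered at
\[
q=(1+o(1))\,\frac{\sigma^2}{2}\sqrt{\frac{\Theta_*}{\log(\sigma^2/r)}}\,.
\]
We do not compute admissible values of $\underline\Theta$ and $\overline\Theta$. Nor do we prove that, for fixed $r$ and $\sigma$, the set of $q>r$ leading to a non-convex boundary is an interval.
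\end{remark}

Several ingredients have earlier sources. Representations of the time derivative of a value function by an absorbed, time-reversed Brownian motion appear in \cite{McC}, \cite{DeA}. The backward curves of \cite{DNS} follow the zero set analysis of \cite{AF}. We use Brownian paths as such curves, in the spirit of the probabilistic approach to Sturm's theorem in \cite{EW}. Deducing convexity from intersections with a family of explicit solutions is a classical strategy, see \cite{Gal}. For $q>r$, however, an intersection count at time zero does not give convexity by itself, because the atom produces too many sign changes for certain straight lines. The main step of our proof identifies these lines and restarts the count at a later time, at which the extra sign changes have disappeared.

\medskip

We proceed in five further sections. Section \ref{se:2} establishes \eqref{eq:MV}. In Section \ref{se:3}, we construct explicit solutions with straight boundaries and bound their intersections with $s$. The recovery of convexity is the subject of Section \ref{se:4}, and its loss is that of Section \ref{se:5}. Section \ref{se:6} assembles the proofs of Theorems \ref{thm1} and \ref{thm2}.

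\section{Probabilistic reformulation}\label{se:2}

\subsection{Notation and standard facts}
Let $n=1+j$, $g(x)=1-e^x$ and $X_u=x-nu+\sqrt2\,W_u$. The rescaled price is
\[
p(t,x)=K^{-1}V(2t/\sigma^2,Ke^x)=\sup_{\varrho\le t}\EE\big[e^{-k\varrho}g^+(X_\varrho)\big].
\]
Define $\mu>1$ and $\lambda>0$ by $\mu-\lambda=n$ and $\mu\lambda=k$, and put $\beta=\mu+\lambda$. Then $(1+\lambda)(\mu-1)=h$ and
\[
L:=\partial_{xx}-n\partial_x-k=(\partial_x-\mu)(\partial_x+\lambda),\qquad -Lg=\ell,\qquad \ell(x):=k-he^x.
\]
The logarithmic boundary of the perpetual put is
\[
s_\infty=\log\frac{\lambda}{1+\lambda}=-a-\Delta,\qquad \Delta:=\log\frac{\mu}{\mu-1},
\]
and $\ell(s_\infty)=\lambda$. From $k=j/(e^a-1)$, $h=j/(1-e^{-a})$ and $\mu-1=j+\lambda$ we get
\begin{equation}\label{eq:elem}
k\le\frac ja\le h,\qquad \lambda\le\frac{\min(1,\sqrt Z)}{a},\qquad \Delta\le\frac1j.
\end{equation}
We write $\Gamma_t(x)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$ for the density of $\sqrt2\,W_t$.

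We take the following classical facts for granted (see \cite{Jac}, \cite[section 2.7]{KS}, \cite{LV}, \cite{Det}).
\begin{enumerate}[(a)]
\item The function $p$ is continuous on $[0,\infty)\times\RR$, satisfies $g^+\le p\le1$, is non-decreasing in $t$, and is convex and $1$-Lipschitz in $e^x$.
\item For $t>0$, we have $p(t,x)=g^+(x)$ if and only if $x\le s(t)$. With $s(0):=-a$, the function $s$ is continuous and non-increasing on $[0,\infty)$, and $s\ge s_\infty$.
\item In $\{t>0,\,x>s(t)\}$, the function $p$ is smooth and $\partial_tp=Lp$. Moreover, $p(t,\cdot)\in C^1(\RR)$ for $t>0$.
\item The process $e^{-ku}p(t-u,X_u)$, $u\in[0,t]$ is a supermartingale. It is a martingale up to the first $u$ with $X_u\le s(t-u)$.
\end{enumerate}

Two functions are used throughout:
\begin{equation}\label{eq:GM}
M(t,x)=-e^{-\mu x}(\partial_xp+\lambda p)(t,x),\qquad G(x)=(1+\lambda)e^{-\mu x}(e^x-e^{s_\infty}).
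\end{equation}
We have $G'=e^{-\mu x}\ell$ and $G(0)=1$. In particular, $G$ is strictly increasing on $(-\infty,-a]$ and decreasing on $[-a,0]$. By (b) and (c), $M(t,x)=G(x)$ for $x\le s(t)$, while
\begin{equation}\label{eq:Meq}
\partial_tM=\partial_{xx}M+\beta\partial_xM,\qquad \partial_xM=-e^{-\mu x}\partial_tp\le0\qquad\text{for }x>s(t).
\end{equation}
By (a), $M(t,x)\to0$ as $x\to\infty$. Consequently,
\begin{equation}\label{eq:Mbd}
0\le M(t,x)\le G(s(t))\le G(-a)=\frac{1+\lambda}{\mu}\,e^{(\mu-1)a}\le e^{Z+1},\qquad x\ge s(t).
\end{equation}
Derivatives of convergent convex functions converge at the points where the limit is differentiable. Hence,
\begin{equation}\label{eq:Minit}
M(t,x)\to G(z)\bone_{\{z<0\}}\quad\text{as}\quad(t,x)\to(0,z),\quad z\neq0.
\end{equation}
Lastly, we set $\pi(\mathrm{d}z)=\varphi(z)\bone_{(-a,0)}(z)\dd z+\delta_0(\mathrm{d}z)$, where
\begin{equation}\label{eq:phi}
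\varphi(z):=-G'(z)=he^{(\mu-1)|z|}\big(1-e^{-(a-|z|)}\big),\quad z\in[-a,0].
\end{equation}
The total mass of $\pi$ is $G(-a)$. Since $1-e^{-\vartheta a}\ge\vartheta(1-e^{-a})$ for $\vartheta\in[0,1]$,
\begin{equation}\label{eq:phibd}
\Big(1-\frac{|z|}{a}\Big)je^{j|z|}\le\varphi(z)\le je^{(\mu-1)|z|},\quad z\in[-a,0].
\end{equation}

\subsection{The boundary as an absorbed mass}
The next proposition is equivalent to \eqref{eq:MV}.

\begin{proposition}\label{prop:MV}
With $Y$ and $\tau$ as in \eqref{eq:MV}, we have $G(s(t))=\int\PP_z(\tau>t)\,\pi(\mathrm{d}z)$ for all $t\ge0$.
\end{proposition}

\begin{proof}
\textit{First Step.} For $\varepsilon>0$, let $p^\varepsilon(t,x)=\varepsilon^{-1}(p(t+\varepsilon,x)-p(t,x))\ge0$ and $\pi^\varepsilon(\mathrm{d}z)=e^{-\mu z}p^\varepsilon(0,z)\dd z$. By \eqref{eq:Meq} and Tonelli's theorem,
\begin{equation}\label{eq:mass}
\int_\RR e^{-\mu x}p^\varepsilon(t,x)\dd x=\frac1\varepsilon\int_t^{t+\varepsilon}G(s(u))\dd u,\qquad \pi^\varepsilon((z,\infty))=\frac1\varepsilon\int_0^\varepsilon M(u,z)\dd u,\quad z>-a.
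\end{equation}
The measure $\pi^\varepsilon$ is carried by $[s(\varepsilon),\infty)$. Thus, \eqref{eq:Mbd}, \eqref{eq:Minit} and \eqref{eq:mass} show that $\pi^\varepsilon\to\pi$ weakly as $\varepsilon\downarrow0$.

\medskip

\textit{Second Step.} Fix $t>0$. By (d), the non-negative process $e^{-ku}p^\varepsilon(t-u,X_u)$ is a martingale until $X_u\le s(t-u)$. It is a submartingale until $X_u\le s(t+\varepsilon-u)$, at which time it vanishes. Therefore, $p^\varepsilon(t,x)$ lies between the values of
\[
\EE\big[e^{-kt}p^\varepsilon(0,X_t);\;X_u>\tilde s(t-u)\text{ for all }u\in[0,t]\big]
\]
for $\tilde s=s$ and for $\tilde s=s(\cdot+\varepsilon)$. We multiply by $e^{-\mu x}$, integrate in $x$, and reverse time in the Brownian bridge, using the identity
\[
e^{-\mu x}e^{-kt}\,\Gamma_t(z-x+nt)=e^{-\mu z}\,\Gamma_t(x-z+\beta t).
\]
Let $\mathcal S(z)=\PP_z(\tau>t)$ and $\delta>0$. For small $\varepsilon$, we have $s(\cdot+\varepsilon)\ge s-\delta$ on $[0,t]$, and we arrive at
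\begin{equation}\label{eq:sandwich}
\int\mathcal S(z)\,\pi^\varepsilon(\mathrm{d}z)\le\frac1\varepsilon\int_t^{t+\varepsilon}G(s(u))\dd u\le\int\mathcal S(z+\delta)\,\pi^\varepsilon(\mathrm{d}z).
\end{equation}

\smallskip

\textit{Third Step.} We have $\mathcal S(z)=\PP(\Xi<z)$, with $\Xi=\max_{u\le t}(s(u)+\beta u-\sqrt2\,W_u)$, so $\mathcal S$ is continuous outside a countable set. It is also continuous at $0$. Indeed, for $\eta\in(0,t)$, the maximum over $[\eta,t]$ has no atoms, because $W_\eta$ has a density and is independent of the later increments. The maximum over $[0,\eta]$ is negative with probability tending to one as $\eta\downarrow0$. It remains to let $\varepsilon\downarrow0$ in \eqref{eq:sandwich}, and then $\delta\downarrow0$ along continuity points of $\mathcal S$.
\end{proof}

We denote the distance travelled by the boundary and the absorbed mass by
\[
d(t)=-a-s(t),\qquad \Lambda(t)=G(-a)-G(s(t))=\int\PP_z(\tau\le t)\,\pi(\mathrm{d}z).
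\]

\begin{corollary}\label{cor:sqrt}
The function $s$ is strictly decreasing, and $\liminf_{t\downarrow0}d(t)/\sqrt t>0$.
\end{corollary}

\begin{proof}
The first claim holds since $\PP_0(t<\tau\le t')>0$ for $t<t'$. For the second, suppose that $t$ is small and $d(t)\le\sqrt t$. The interval $[-a,-a+\sqrt t]$ has $\pi$-mass of order $t$. A particle started in it satisfies $Y_t\le s(t)$ with probability at least $\tail(\sqrt2)$. Hence, $\Lambda(t)$ is at least of order $t$. On the other hand, $\Lambda(t)=O(d(t)^2)$ because $G'(-a)=0$.
\end{proof}

\section{Intersections with straight lines}\label{se:3}

By a \textit{line} we mean a function $\gamma(t)=y-ct$ with $y<-a$ and $c>0$. We say that $\gamma$ \textit{interlaces} $s$ at the times $0<t_1<t_2<t_3$ if
\begin{equation}\label{eq:interlace}
s(t_1)<\gamma(t_1),\qquad s(t_2)>\gamma(t_2),\qquad s(t_3)<\gamma(t_3).
\end{equation}

\begin{lemma}\label{le:line}
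If $s$ is not convex, then some line interlaces $s$.
\end{lemma}

\begin{proof}
Raising a suitable chord slightly, we find an affine function $\gamma$ satisfying \eqref{eq:interlace}. Its slope is negative, as $s$ is decreasing. If $\gamma(0)<-a$, we are done. Otherwise, let $\tilde\gamma$ be the affine function with $\tilde\gamma(0)=-a$ and $\tilde\gamma(t_2)=\gamma(t_2)<-a$. Then $\tilde\gamma(t_3)\ge\gamma(t_3)>s(t_3)$, and $\tilde\gamma>s$ at all small positive times by Corollary \ref{cor:sqrt}. So, $\tilde\gamma-\varepsilon$ is a line that interlaces $s$ when $\varepsilon>0$ is small.
\end{proof}

\subsection{Solutions with a straight boundary}
Given a line $\gamma$, we set
\[
\omega=\frac{n+c}{2},\qquad D_1=\sqrt{\omega^2+k},\qquad D_2=\sqrt{\omega^2+k-c}=\sqrt{(\omega-1)^2+h},
\]
and $S_i(\xi)=\sinh(D_i\xi)/D_i$, $i=1,2$. Let $A$ and $B$ solve
\[
A''-2\omega A'=kA,\quad B''-2\omega B'=(k-c)B,\qquad A(0)=B(0)=B'(0)=1,\quad A'(0)=0.
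\]
Explicitly,
\begin{equation}\label{eq:AB}
A(\xi)=\sum_\pm\frac{D_1\mp\omega}{2D_1}\,e^{(\omega\pm D_1)\xi},\qquad B(\xi)=\sum_\pm\frac{D_2\mp(\omega-1)}{2D_2}\,e^{(\omega\pm D_2)\xi},
\end{equation}
and all four coefficients are positive. We note that $A'=ke^{\omega\xi}S_1$, that $B'-B=he^{\omega\xi}S_2$, and that
\begin{equation}\label{eq:Wronski}
e^{-2\omega\xi}(A'B-AB')(\xi)=-1+c\int_0^\xi e^{-2\omega\eta}(AB)(\eta)\dd\eta.
\end{equation}
With $\xi=x-\gamma(t)$, we define
\[
P(t,x)=\begin{cases}A(\xi)-e^{\gamma(t)}B(\xi),&\xi>0,\\ g(x),&\xi\le0,\end{cases}\qquad Q(t,x)=-e^{-\mu x}(\partial_xP+\lambda P)(t,x).
\]

\begin{lemma}\label{le:wave}
The function $P$ is continuously differentiable and has the following properties for $t\ge0$.
\begin{enumerate}[(i)]
\item $\partial_tP-LP=\ell(x)\bone_{\{x<\gamma(t)\}}\ge0$ away from the graph of $\gamma$.
\item $P(t,x)>g(x)$ for $\gamma(t)<x\le-a$.
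\item On $[\gamma(t),\infty)$, the function $Q(t,\cdot)$ is concave, non-increasing and at most $G(y)$, and
\begin{equation}\label{eq:Qx}
-\partial_xQ(t,x)=c\,e^{-\mu x}e^{\omega\xi}\big(kS_1(\xi)-he^{\gamma(t)}S_2(\xi)\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The differentiability and item (i) follow from the definition of $A$ and $B$. Since $D_2<D_1$, the ratio $S_2/S_1$ is at most $1$ and non-increasing on $(0,\infty)$. Hence, item (ii) results from
\[
P(t,x)-g(x)=\int_0^\xi e^{\omega\eta}\big(kS_1(\eta)-he^{x-\eta}S_2(\eta)\big)\dd\eta.
\]
For $\xi>0$, we have $-\partial_xQ=e^{-\mu x}LP=e^{-\mu x}\partial_tP$, which is \eqref{eq:Qx}. Up to a positive factor depending only on $t$, its right-hand side is the product of $e^{(\omega-\mu)\xi}S_1(\xi)$ and $k-he^{\gamma(t)}S_2(\xi)/S_1(\xi)$. Both factors are positive and non-decreasing, the first one because $\omega+D_1\ge\mu$. Finally, $Q(t,\gamma(t))=G(\gamma(t))\le G(y)$.
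\end{proof}

\subsection{Backward curves}
We compare the put with the explicit solution through $v:=p-P$.

\begin{proposition}\label{prop:cross}
Let $\gamma$ interlace $s$ at $t_1<t_2<t_3$. Then, for every $t_0\in[0,t_1)$, the set $\{x:\,v(t_0,x)>0\}$ is non-empty and is not an interval.
\end{proposition}

\begin{proof}
\textit{First Step.} We claim that, if $t>t_0$ and $v(t,x)\neq0$, then there is a continuous $\zeta:[t_0,t]\to\RR$ with $\zeta(t)=x$ along whose graph $v$ does not vanish.

Let $\varrho$ be the minimum of $t-t_0$ and the first $u$ with $v(t-u,X_u)=0$. The function $P$ is $C^1$, has a locally bounded second derivative in $x$, and grows at most exponentially, together with its derivatives. By It\^o's formula and Lemma \ref{le:wave}(i), the process $e^{-ku}P(t-u,X_u)$ is therefore a supermartingale, and it is a martingale as long as $X_u>\gamma(t-u)$.

Suppose that $v(t,x)>0$. In the exercise region we have $p=g\le P$, by Lemma \ref{le:wave}(ii). Thus, $(t-u,X_u)$ stays outside of this region before $\varrho$, and (d) shows that $e^{-ku}v(t-u,X_u)$ is a submartingale up to $\varrho$. It follows that $v(t-\varrho,X_\varrho)>0$ with positive probability. Any sample path in this event has $\varrho=t-t_0$, and its time reversal can serve as $\zeta$. Suppose now that $v(t,x)<0$. Where $v<0$, we have $P>p\ge g$, which is only possible to the right of $\gamma$. So, the same process is a supermartingale up to $\varrho$, and we conclude in the same way.

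\medskip

\textit{Second Step.} By \eqref{eq:interlace}, $v$ is positive at $(t_1,\gamma(t_1))$ and $(t_3,\gamma(t_3))$, and negative at $(t_2,s(t_2))$. Let $\zeta_1$, $\zeta_3$ and $\zeta_2$, respectively, be curves issued from these points as in the first step. Since $v(t_2,\cdot)\le0$ on $(-\infty,s(t_2)]$, we have $\zeta_2(t_2)<\zeta_3(t_2)$. Since $v(t_1,\cdot)\ge0$ on $(-\infty,\gamma(t_1)]$, we have $\zeta_1(t_1)<\zeta_2(t_1)$. Curves carrying opposite signs of $v$ cannot meet. Hence, $\zeta_1(t_0)<\zeta_2(t_0)<\zeta_3(t_0)$, and $v(t_0,\cdot)$ has the signs $+,-,+$ at these points.
\end{proof}

The choice $t_0=0$ does not exclude interlacing, but it restricts the lines that can occur.

\begin{corollary}\label{cor:bad}
If $\gamma$ interlaces $s$, then $y>s_\infty$, $P(0,\cdot)\ge0$ on $[y,0]$, and
\begin{equation}\label{eq:slope}
c\int_0^ae^{-2\omega\xi}(AB)(\xi)\dd\xi<1.
\end{equation}
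\end{corollary}

\begin{proof}
Clearly, $y>\gamma(t_1)>s(t_1)\ge s_\infty$. The set $\{v(0,\cdot)>0\}$ is the union of
\[
I=\{x>y:\,P(0,x)<g(x)\}\quad\text{and}\quad J=\{x>y:\,P(0,x)<0\}.
\]
We apply Descartes' rule of signs for exponential sums \cite[part V, problem 77]{PS}: the number of real zeros, counted with multiplicity, is at most the number of sign changes of the coefficients, ordered by their exponents. The exponents at hand satisfy
\[
\omega-D_1<\min(0,\omega-D_2)\le\max(0,\omega-D_2)<1<\omega+D_2<\omega+D_1.
\]
By \eqref{eq:AB}, the coefficients of $A-e^yB$ have the signs $+,-,-,+$. This function is positive at $0$ and near $+\infty$, so $J$ is an interval or empty. The coefficients of $A(\xi)-e^yB(\xi)-1+e^{y+\xi}$ have four sign changes. This function has a double zero at $0$, hence at most two positive zeros, and it is positive for small and for large $\xi>0$. So, $I$ is also an interval or empty.

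By Proposition \ref{prop:cross}, $I$ and $J$ must be non-empty and disjoint. Every non-positive element of $J$ would belong to $I$. Thus, $J\subset(0,\infty)$, that is, $P(0,\cdot)\ge0$ on $[y,0]$. Consequently, $A/B$ is at least $e^y$ at $\xi=-y$ and less than $e^y$ at some larger point. Then $A'B-AB'$ is negative at some $\xi>-y>a$, and \eqref{eq:slope} follows from \eqref{eq:Wronski}.
\end{proof}

\section{Recovery of convexity}\label{se:4}

We first record the properties of the constant $\Theta_*$ from \eqref{eq:ftheta}. For $\theta>0$, let
\[
H_\theta(w)=1-w+\int_0^\infty e^{(w+1)z-z^2/(4\theta)}\dd z,\quad w\in\RR.
\]

\begin{lemma}\label{le:H}
We have $\Theta_*\in(0,1/2]$, and $\inf_\RR H_\theta>0$ for every $\theta>\Theta_*$.
\end{lemma}

\begin{proof}
The function $f_\theta$ is the convolution of $\Gamma_\theta$ with $e^{-z}\bone_{\{z<0\}}$. The second derivative of the latter is $e^{-z}\bone_{\{z<0\}}+\delta_0-\delta_0'$. Hence, $f_\theta''(x)=\Gamma_\theta(x)H_\theta(-x/(2\theta))$. For small $\theta$, we have $H_\theta(2)<0$. For $w>0$, the integral in $H_\theta(w)$ is at least $2\theta w$, so $H_{1/2}>0$ on $\RR$. The last claim holds because $H_\theta(w)$ is strictly increasing in $\theta$, is continuous in $w$, and tends to $\infty$ as $|w|\to\infty$.
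\end{proof}

\subsection{Restarting the count of sign changes}
The following proposition yields the convexity statements in both main theorems.

\begin{proposition}\label{prop:convex}
For every $\Theta_1>\Theta_*$ there exists a $Z_0$ such that $s$ is convex whenever $\Theta\ge\Theta_1$ and $Z\ge Z_0$.
\end{proposition}

For the rest of this section, we assume $\Theta\ge\Theta_1$ and take $Z$ to be sufficiently large in terms of $\Theta_1$. We fix $\theta\in(\Theta_*,\Theta_1)$ and $\delta\in(0,1/8)$, depending only on $\Theta_1$, such that $\theta/\Theta_1\le1-5\delta$. We then set
\[
t_0=\theta/j^2,\qquad x_0=-(1-\delta)a,\qquad x_1=-(1-2\delta)a.
\]
The letter $C$ stands for constants depending only on $\Theta_1$. We write $U\lesssim U'$ if $U\le CZ^CU'$, and $U\approx U'$ if $U\lesssim U'\lesssim U$. Since $1/j\le Z/\Theta$ and $a=Z/j$, the bounds \eqref{eq:elem} give
\begin{equation}\label{eq:scales}
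n\approx\mu\approx\beta\approx j,\quad h\approx j^2,\quad k\approx j^2e^{-a},\quad\lambda\approx je^{-a},\quad e^{-\mu s_\infty}\lesssim e^{a+Z}.
\end{equation}
For the last bound, we used $\mu a\le a+Z+1$ and $e^{\mu\Delta}\le e\mu/(\mu-1)$. Moreover,
\begin{equation}\label{eq:drift}
\beta t_0=\frac{\theta(n+2\lambda)}{j^2}\le a\Big(\frac\theta\Theta+\frac{2\theta}{Z^2}\Big)\le(1-4\delta)a.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:convex}]
Suppose that $s$ is not convex, and let $\gamma$ interlace $s$ at $t_1<t_2<t_3$, as provided by Lemma \ref{le:line}. By Lemmas \ref{le:flat} and \ref{le:blend} below, $M(t_0,\cdot)$ is convex on $[x_1,\infty)$ and $M(t_0,x_1)>G(y)$. As $M(t_0,\cdot)$ is non-increasing on $[s(t_0),\infty)$, we get
\begin{equation}\label{eq:above}
M(t_0,x)>G(y),\quad x\in[s(t_0),x_1].
\end{equation}
In particular, $G(s(t_0))>G(y)$, so that $s(t_0)>y$. Thus, $s>\gamma$ on $[0,t_0]$, and $t_1>t_0$.

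By \eqref{eq:above} and Lemma \ref{le:wave}(iii), the function $(M-Q)(t_0,\cdot)$ is positive on $[s(t_0),x_1]$ and convex on $[x_1,\infty)$. Hence, the subset of $[s(t_0),\infty)$ on which it is negative is an interval or empty. Now,
\[
\partial_x\big(e^{\lambda x}v(t_0,x)\big)=-e^{\beta x}(M-Q)(t_0,x).
\]
So, on $[s(t_0),\infty)$, the function $e^{\lambda x}v(t_0,x)$ is first non-increasing, then increasing, and then non-increasing again, where the last two phases may be absent. Since $v(t_0,\cdot)\le0$ on $(-\infty,s(t_0)]$, the set $\{v(t_0,\cdot)>0\}$ is an interval or empty. This contradicts Proposition \ref{prop:cross}.
\end{proof}

\subsection{Proofs of the two estimates}
The first lemma says that an interlacing line has to start very close to the perpetual boundary, where $G$ vanishes.

\begin{lemma}\label{le:flat}
If $\gamma(t)=y-ct$ interlaces $s$, then $G(y)\lesssim1$.
\end{lemma}

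\begin{proof}
\textit{First Step.} We bound the slope. Let $\Sigma=D_1+D_2$. Then $\Sigma\ge\omega+|\omega-1|=\max(1,n+c-1)$. Thus, $D_1-D_2=c/\Sigma\le c$, which gives $\Sigma\ge2\omega-c=n$. Altogether,
\[
\Sigma a\ge a+Z+m,\qquad m:=(c-1)^+a.
\]
The coefficients of the leading exponentials in \eqref{eq:AB} are at least $k/(4D_1^2)$ and $h/(4D_1^2)$, respectively. Restricting the integral in \eqref{eq:slope} to $[a-1/\Sigma,a]$ and using $\Sigma\le2D_1$, we obtain
\[
c\le\frac{CD_1^5}{kh}\,e^{-\Sigma a}.
\]
Here, $D_1\le n+(c-1)^++\sqrt k\lesssim j(1+m)$ and $kh\approx j^4e^{-a}$. Therefore,
\begin{equation}\label{eq:csmall}
c\lesssim j(1+m)^5e^{-m}e^{-Z}\lesssim je^{-Z}.
\end{equation}
Since $|y|\le a+\Delta\le2a$ by Corollary \ref{cor:bad} and \eqref{eq:elem}, this implies $c|y|\le1$.

\medskip

\textit{Second Step.} We estimate \eqref{eq:Qx} for $t=0$ and $x\in[y,0]$, so that $c\xi\le1$. From $S_i(\xi)=\frac12\int_{-\xi}^\xi e^{D_i\eta}\dd\eta$ we see that $S_1-S_2\le(D_1-D_2)\xi S_1\le S_1/n$. Also, $\ell(y)\le\ell(s_\infty)=\lambda$ and $k=\lambda\mu$. Hence,
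\[
kS_1-he^yS_2=\ell(y)S_2+k(S_1-S_2)\le\lambda(1+\mu/n)S_1\lesssim\lambda S_1.
\]
Next, $\omega+D_1\le\mu+c$, so $e^{(\omega-\mu)\xi}S_1(\xi)\le e^{c\xi}/(2D_1)\le e/n$. Together with \eqref{eq:scales} and \eqref{eq:csmall}, this yields
\[
-\partial_xQ(0,x)\lesssim c\,e^{-\mu s_\infty}\lambda/n\lesssim j.
\]
We integrate over $[y,0]$ to find $G(y)-Q(0,0)\lesssim ja\lesssim1$.

\medskip

\textit{Third Step.} It remains to bound $Q(0,0)$, which we may assume to be positive. On $[y,0]$, we have $P(0,\cdot)\ge0$ by Corollary \ref{cor:bad}, and $Q(0,\cdot)\ge Q(0,0)$. Thus, $-\partial_xP(0,x)\ge e^{\mu x}Q(0,0)$ there, and
\[
Q(0,0)\,\frac{1-e^{\mu y}}{\mu}\le P(0,y)-P(0,0)\le g(y)\le2a.
\]
As $\mu|y|\ge Z\ge1$, we conclude that $Q(0,0)\le C\mu a\lesssim1$.
\end{proof}

The second lemma expresses that, by time $t_0$, the atom of $\pi$ has been blended into the density.

\begin{lemma}\label{le:blend}
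The function $M(t_0,\cdot)$ is convex on $[x_1,\infty)$, and $M(t_0,x_1)\ge e^{\delta Z}/8$.
\end{lemma}

\begin{proof}
\textit{First Step.} We approximate $M$ by a solution on the whole line. Let $F_0$ equal $G$ on $[x_0,0)$ and $0$ on $[0,\infty)$, and extend it to $(-\infty,x_0)$ along the tangent of $G$ at $x_0$. Then $F_0$ is non-negative and non-increasing. Set
\[
F(t,x)=\EE\big[F_0(x+\beta t+\sqrt2\,W_t)\big],\qquad R=M-F.
\]
By \eqref{eq:Meq}--\eqref{eq:Minit}, $R$ is a bounded solution of $\partial_tR=\partial_{xx}R+\beta\partial_xR$ on $(0,t_0]\times[x_0,\infty)$, and it tends to zero at all points $(0,z)$ with $z>x_0$, $z\neq0$. On $\{x=x_0\}$, \eqref{eq:Mbd} and \eqref{eq:phibd} give $|R|\le Ce^Z$. We run the process $x+\beta u+\sqrt2\,W_u$ until it hits $x_0$, and use $\beta>0$, to get
\begin{equation}\label{eq:R}
|R(t,x)|\le Ce^Ze^{-(x-x_0)^2/(4t_0)},\quad 0<t\le t_0,\quad x\ge x_0.
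\end{equation}
We apply the interior estimates for the heat equation on parabolic cylinders of radius $\min(1/\beta,\sqrt{t_0}/2)$. This radius is $\approx1/j$ and does not exceed $\delta a/2$. Hence,
\begin{equation}\label{eq:Rxx}
|\partial_{xx}R(t_0,x)|\lesssim j^2e^Ze^{-\rho^2/(4t_0)},\qquad \rho:=x-x_0-\delta a/2,\quad x\ge x_1.
\end{equation}

\smallskip

\textit{Second Step.} With $\hat x=x+\beta t_0$, we claim that
\begin{equation}\label{eq:Fxx}
\partial_{xx}F(t_0,x)\ge C^{-1}j^2e^{-(\hat x^+)^2/(4t_0)},\quad x\ge x_1.
\end{equation}
As $G(0)=1$ and $G'(0)=-j$, we have $F_0''=G''\bone_{(x_0,0)}+j\delta_0-\delta_0'$. Thus,
\begin{equation}\label{eq:Fformula}
\partial_{xx}F(t_0,x)=\Big(j+\frac{\hat x}{2t_0}\Big)\Gamma_{t_0}(\hat x)+\int_{x_0}^0\Gamma_{t_0}(\hat x-z)\,G''(z)\dd z.
\end{equation}
Arguing as for \eqref{eq:phibd}, and using $\Delta\le1/j$, we find for $z\in[x_0,0]$ that
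\begin{equation}\label{eq:Gxx}
G''(z)=h(\mu-1)e^{(\mu-1)|z|}\big(1-e^{-(a-|z|-\Delta)}\big)\ge j^2e^{j|z|}\Big(1-\frac{j|z|+1}{Z}\Big)\ge\frac{\delta j^2}{2}.
\end{equation}

Choose $N$, depending only on $\theta$ and $\delta$, so large that
\[
\PP(0\le\sqrt2\,W_\theta\le N)\ge\frac14\quad\text{and}\quad\sup_{w\ge N}\frac{w\,\Gamma_\theta(w)}{2\theta}\le\frac{\delta}{16}.
\]
If $\hat x\le-N/j$, then the part of the integral in \eqref{eq:Fformula} over $[\hat x,0]\subset[x_0,0]$ is at least $\delta j^2/8$. The first term is at least $-\delta j^2/16$. This proves \eqref{eq:Fxx} in that case. If $\hat x>-N/j$, put $w=-j\hat x/(2\theta)<N/(2\theta)$. Rescaling \eqref{eq:Fformula} and inserting \eqref{eq:Gxx}, we obtain
\[
\begin{split}
\frac{\partial_{xx}F(t_0,x)}{j\,\Gamma_{t_0}(\hat x)}&\ge1-w+\int_0^{(1-\delta)Z}e^{(w+1)z-z^2/(4\theta)}\Big(1-\frac{z+1}{Z}\Big)\dd z\\
&\ge H_\theta(w)-\frac2Z\int_0^\infty(z+1)\,e^{(N/(2\theta)+1)z-z^2/(4\theta)}\dd z.
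\end{split}
\]
By Lemma \ref{le:H}, the last expression is at least $C^{-1}$. Since $\Gamma_{t_0}(\hat x)\ge C^{-1}je^{-(\hat x^+)^2/(4t_0)}$ for $\hat x>-N/j$, the claim \eqref{eq:Fxx} follows.

\medskip

\textit{Third Step.} Let $x\ge x_1$. Then $\rho\ge\delta a/2$, and \eqref{eq:drift} shows that $\hat x^+\le\rho-\delta a/2$. So, $\rho^2-(\hat x^+)^2\ge\delta^2a^2/4$. By \eqref{eq:Rxx} and \eqref{eq:Fxx},
\[
\frac{|\partial_{xx}R(t_0,x)|}{\partial_{xx}F(t_0,x)}\lesssim\exp\Big(Z-\frac{\delta^2Z^2}{16\,\theta}\Big).
\]
The ratio is thus less than $1$ for large $Z$, and $M(t_0,\cdot)$ is convex on $[x_1,\infty)$.

Finally, $x_1+\beta t_0\le-\delta a$ by \eqref{eq:drift}. The monotonicity of $F_0$ and \eqref{eq:phibd} therefore give
\[
F(t_0,x_1)\ge\frac12G(-\delta a)\ge\frac12\Big(1+\frac12\int_0^{\delta a}je^{jz}\dd z\Big)\ge\frac14e^{\delta Z},
\]
whereas $|R(t_0,x_1)|\le1$ by \eqref{eq:R}.
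\end{proof}

\section{Loss of convexity}\label{se:5}

This section relies on Proposition \ref{prop:MV} and its consequences alone. Note that $b$ is convex if and only if $e^{-d}$ is.

\subsection{Small values of $Z$}
Here, the boundary is accelerated by the first particles that arrive from the atom.

\begin{proposition}\label{prop:small}
There exists an absolute constant $\varepsilon_0>0$ such that $b$ is not convex if $Z\le\varepsilon_0$.
\end{proposition}

\begin{proof}
We assume $Z\le1$. In this proof, $C$, $C_0$ and $C_1$ are absolute constants, and $\asymp$ means equality up to absolute factors. Let
\[
\kappa=ke^{\mu a},\qquad\bar t=\min(a,a^2),\qquad\nu(t)=\frac{a-\beta t}{\sqrt{2t}},\qquad\Psi(z)=e^z-1-z\asymp e^z\min(z,1)^2.
\]
By \eqref{eq:elem}, we have $(\mu-1)a\le2$ and $1\le\beta\le1+3/a$. Hence, $\kappa\asymp h$ and $\kappa\bar t\asymp Z$, and $\varphi(z-a)\asymp\kappa\min(z,1)$ for $z\in(0,a)$. Also, $\Lambda(t)=\kappa\int_0^{d(t)}(e^z-1)e^{(\mu-1)z}\dd z$, so that
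\begin{equation}\label{eq:LPsi}
\kappa\,d(t)^2/2\le\kappa\Psi(d(t))\le\Lambda(t)\le e^{2d(t)/a}\kappa\Psi(d(t)).
\end{equation}

\smallskip

\textit{First Step.} We show that
\begin{align}
&\Lambda(t)\ge\tail\big(\nu(t)+d(t)/\sqrt{2t}\big),&&t>0,\label{eq:atom}\\
&C^{-1}\kappa t\le\Lambda(t)\le C_0\kappa t+2\tail(\nu(t)),&&0<t\le\bar t.\label{eq:twosided}
\end{align}
The right-hand side of \eqref{eq:atom} is $\PP_0(Y_t\le s(t))$, which proves that bound. For the upper bound in \eqref{eq:twosided}, note that an absorbed particle must have reached $-a$. Thus, the atom contributes at most $2\tail(\nu(t))$. The density contributes at most $C\kappa\,\EE[\min(\Xi,\Xi^2)]$, where $\Xi=\max_{u\le t}(\beta u-\sqrt2\,W_u)$. Since $\beta t\le t+3\sqrt t$ for $t\le\bar t$, this expectation is at most $Ct$.

The lower bound in \eqref{eq:twosided} follows from \eqref{eq:LPsi} if $d(t)\ge\sqrt t$. Otherwise, let $l=\min(a,\sqrt t+t)$. A particle started in $[-a,-a+l]$ satisfies $Y_t\le s(t)$ with probability at least $\tail(\sqrt2)$. The $\pi$-mass of this interval is at least $C^{-1}\kappa\min(l,l^2)\ge C^{-1}\kappa t$.

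\medskip

\textit{Second Step.} Let $\vartheta\in(0,1)$ be a constant to be fixed below, and let $t_+=\min(\vartheta a^2,a)\le\bar t$. Then $\nu(t_+)\le\vartheta^{-1/2}$. If $\Lambda(t_+)\le2C_0\kappa t_+$, then $d(t_+)\le C\sqrt{t_+}$ by \eqref{eq:LPsi}, and \eqref{eq:atom} gives $\tail(\vartheta^{-1/2}+C)\le CZ$. This is impossible once $Z$ is small enough in terms of $\vartheta$, as we assume from now on. On the other hand, $\Lambda(t)<2C_0\kappa t$ for small $t>0$, by \eqref{eq:twosided}. Hence, there is a $t_1\in(0,t_+)$ with $\Lambda(t_1)=2C_0\kappa t_1$. At this time, \eqref{eq:LPsi} and \eqref{eq:twosided} yield
\begin{equation}\label{eq:t1}
\Lambda(t_1)\le CZ,\qquad\Lambda(t_1)\le4\tail(\nu(t_1)),\qquad d(t_1)\le C\sqrt{t_1}\le Ca.
\end{equation}

\smallskip

\textit{Third Step.} Suppose that $e^{-d}$ is convex. For $\eta\in(0,1)$, let $t_2=(1+\eta)t_1$, and write $d_0$, $d_1$, $d_2$ for the values of $d$ at $t_1/2$, $t_1$, $t_2$. By \eqref{eq:LPsi} and the lower bound in \eqref{eq:twosided}, $\Psi(d_1)\le C\Psi(d_0)$. As $\Psi'\ge\Psi$, this gives $d_1-d_0\le C$. Convexity then implies
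\[
1-e^{d_1-d_2}\le2\eta\,(e^{d_1-d_0}-1)\le C\eta\min(1,d_1).
\]
We fix $\eta$ as an absolute constant, small enough to ensure $d_2-d_1\le\min(1,d_1)$. Then $d_2\le C\sqrt{t_1}\le Ca$ and $\Psi(d_2)\le C\Psi(d_1)$. So, by \eqref{eq:LPsi},
\begin{equation}\label{eq:slow}
\Lambda(t_2)\le C_1\Lambda(t_1).
\end{equation}

Since $t_1\le\vartheta a^2$, we also have $\nu(t_1)-\nu(t_2)\ge(1-(1+\eta)^{-1/2})/\sqrt{2\vartheta}$. Thus, \eqref{eq:atom} shows that
\[
\Lambda(t_2)\ge\tail(\nu(t_1)-N),\qquad N:=C^{-1}\vartheta^{-1/2}-C.
\]
We choose $\vartheta$ so small that $N>0$ and $\tail(N)<1/(8C_1)$. If $\nu(t_1)\ge N$, the log-concavity of $\tail$ and \eqref{eq:t1} give
\[
\Lambda(t_2)\ge\frac{\tail(0)}{\tail(N)}\,\tail(\nu(t_1))>C_1\Lambda(t_1).
\]
If $\nu(t_1)<N$, then $\Lambda(t_2)\ge1/2$, which exceeds $C_1\Lambda(t_1)$ for small $Z$, again by \eqref{eq:t1}. Both cases contradict \eqref{eq:slow}.
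\end{proof}

\subsection{Small values of $j$}
In the remaining regime, the atom arrives at a time close to $a$, and we can compute the limiting shape of the boundary there.

\begin{proposition}\label{prop:limit}
Consider a sequence of parameters along which $Z\ge\varepsilon_0$, $j\to0$ and $\Theta\to\Theta_\infty\in[0,\Theta_*)$. Then $b$ is convex for only finitely many of them.
\end{proposition}

\begin{proof}
\textit{First Step.} We have $a=Z/j\to\infty$ and $j\sqrt{2a}\to\alpha:=\sqrt{2\Theta_\infty}$. From $\lambda\le k=j/(e^a-1)$ we see that $h/j$, $(\mu-1)/j$ and $\beta$ all tend to $1$. Moreover, $\Delta\le\log(2/j)\le\log(2a/\varepsilon_0)$, so that $\Delta=o(\sqrt a)$ and $(\mu-1)\Delta\to0$.

For $u\in\RR$, let $t_u=a/\beta+u\sqrt{2a}$. Consider a particle started at $z=-w\sqrt{2a}$, with $w\ge0$ fixed. Its absorption time lies between its hitting times of $-a$ and of $-a-\Delta$. By the central limit theorem for the hitting times of a Brownian motion with drift, $\PP_z(\tau>t_u)\to\tail(u+w)$. Also, $\sqrt{2a}\,\varphi(z)\to\alpha e^{\alpha w}$ by \eqref{eq:phi}. The bound $\PP_z(\tau>t_u)\le\PP_z(Y_{t_u}>s_\infty)$ is Gaussian in $w$, uniformly along the sequence. Together with \eqref{eq:phibd}, it allows us to use dominated convergence in Proposition \ref{prop:MV}:
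\begin{equation}\label{eq:profile}
G(s(t_u))\to\psi(u):=\tail(u)+\int_0^\infty\alpha e^{\alpha w}\,\tail(u+w)\dd w.
\end{equation}
If $\alpha=0$, then $\psi=\tail$. If $\alpha>0$, an integration by parts shows that $\psi(u)=f_{\Theta_\infty}(\alpha u)$.

\medskip

\textit{Second Step.} Suppose that $b$ is convex along a subsequence. Let
\[
\rho_u=e^{s(t_u)-s_\infty}\in[1,e^\Delta],\qquad E=(1+\lambda)e^{(1-\mu)s_\infty}\ge e^Z.
\]
Passing to a further subsequence, we may assume that $1/E\to\chi\in[0,1)$. If $\alpha>0$, then $Z\ge\Theta/j\to\infty$, and so $\chi=0$. By \eqref{eq:GM}, $G(s(t_u))=E\rho_u^{1-\mu}(1-1/\rho_u)$, and $\rho_u^{1-\mu}\to1$. Thus, \eqref{eq:profile} yields
\[
E(\rho_u-1)\to\frac{\psi(u)}{1-\chi\psi(u)},\quad u\in\RR.
\]
The left-hand side is convex in $u$, on half-lines that exhaust $\RR$, so the limit is convex on $\RR$. For $\alpha=0$, the limit is bounded and not constant, which is absurd. For $\alpha>0$, it is $f_{\Theta_\infty}(\alpha u)$, which is not convex because $\Theta_\infty<\Theta_*$.
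\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{se:6}

Recall from \eqref{eq:param} that $\Theta=Zj/(1+j)$. In particular, $Z\ge\Theta$ and $Z\ge\Theta/j$.

\begin{proof}[Proof of Theorem \ref{thm1}]
If item (i) failed for every $\underline\Theta>0$, there would be a sequence of parameters with $\Theta\to0$ and $b$ convex. Proposition \ref{prop:small} forces $Z>\varepsilon_0$ along it. Then $j/(1+j)\le\Theta/\varepsilon_0\to0$, in contradiction to Proposition \ref{prop:limit}.

For item (ii), take $Z_0$ from Proposition \ref{prop:convex} with $\Theta_1=1$, and let $\overline\Theta=\max(1,Z_0)$. If $\Theta\ge\overline\Theta$, then $Z\ge Z_0$, so $s$ is convex. Since $s$ is strictly decreasing by Corollary \ref{cor:sqrt}, the function $e^s$ is strictly convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If the first statement failed, there would be a sequence of parameters with $j\to0$, $\Theta\to\Theta_\infty\le\Theta_*-\epsilon$ and $b$ convex. This is excluded by Propositions \ref{prop:small} and \ref{prop:limit}. For the second statement, take $Z_0$ from Proposition \ref{prop:convex} with $\Theta_1=\Theta_*+\epsilon$. If $\Theta\ge\Theta_1$ and $j\le\Theta_1/Z_0$, then $Z\ge Z_0$, and $s$ is convex.
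\end{proof}

\end{document}
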